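\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[body={16cm,22.5cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\wOm}{\widetilde{\Omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ar}{\mathcal{A}^r}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Erel}{E_{\mathrm{rel}}}
\newcommand{\id}{\mathbf{id}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
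\newcommand{\bu}{\vec u}
\newcommand{\bv}{\vec v}
\newcommand{\bx}{\vec x}
\newcommand{\by}{\vec y}
\newcommand{\bg}{\vec g}
\newcommand{\bh}{\vec h}
\newcommand{\bxi}{\vec\xi}
\newcommand{\bom}{\vec\omega}
\newcommand{\bPhi}{\vec\Phi}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\imG}{im_G}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Toroidal dipoles in the neo-Hookean model]{Toroidal dipoles and the relaxation of the neo-Hookean energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barchiesi, Henao, Mora-Corral and Rodiac proposed an explicit functional $F$ as the relaxation of the neo-Hookean energy, and confirmed the formula at the dipole of Conti and De Lellis. We bound the relaxed energy of a class of dipoles from both sides and deduce that the formula is false in general. For every volumetric function $H$ it fails at a dipole whose bubble is a torus, and for suitable boundary data no regular map minimises $F$. Among axisymmetric maps the formula holds for all data if and only if $\int_0^1\log(1+H)=\infty$, in which case the neo-Hookean energy has a minimiser among regular axisymmetric maps.
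\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A neo-Hookean body with reference configuration $\Om\subset\R^3$ stores, under a deformation $\bu$, the energy
\[
E(\bu)=\int_\Om\left[|D\bu|^2+H(\det D\bu)\right]\dd\bx .
\]
Throughout the paper $H:(0,\infty)\to[0,\infty)$ is convex, with $H(t)\to\infty$ as $t\to0$ and $H(t)/t\to\infty$ as $t\to\infty$. We use the setting of \cite{Lack}. The \emph{data} are two smooth bounded domains $\wOm\Subset\Om$ and an orientation-preserving $C^1$ diffeomorphism $\vec b$ of $\overline\Om$ onto its image. We write $\Om_{\vec b}=\vec b(\Om)$ and
\[
\A:=\{\bu\in H^1(\Om,\R^3):\ \bu=\vec b\text{ in }\Om\setminus\wOm,\ \bu\text{ one-to-one a.e.},\ \det D\bu>0\text{ a.e.},\ E(\bu)<\infty\}.
\]
The class $\Ar$ of \emph{regular} maps consists of those $\bu\in\A$ that satisfy the divergence identities (Section \ref{se:defect}), which forbid cavitation.

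Conti and De Lellis \cite{CDL} found that $\Ar$ need not be weakly closed. Their limit map is a \emph{dipole}: it opens a cavity at one point and fills it with material from a neighbourhood of another. One is thus led to the relaxed energy
\[
\Erel(\bu):=\inf\Big\{\liminf_{n\to\infty}E(\bu_n):\ \bu_n\in\Ar,\ \bu_n\rightharpoonup\bu\text{ in }H^1\Big\},
\]
and to the set $\overline{\Ar}$ on which it is finite. Barchiesi, Henao, Mora-Corral and Rodiac \cite{Dip,Lack,Rel} introduced the explicit substitutes
\[
\B:=\{\bu\in\A:\ \imG(\bu,\Om)=\Om_{\vec b}\text{ a.e.},\ \bu^{-1}\in BV(\Om_{\vec b},\R^3)\},\qquad
F(\bu):=E(\bu)+2\|D^s\bu^{-1}\|.
\]
Here $\imG$ is the geometric image \cite[Sect.~2]{Lack} and $\|D^s\bu^{-1}\|$ is the mass of the singular part of $D\bu^{-1}$. For axisymmetric data, $\Ar_s$ and $\B_s$ are the subclasses of axisymmetric maps, and $\Erel^s$, $\overline{\Ar_s}$ are defined with sequences in $\Ar_s$. We shall use the following results of theirs; see \cite[Th.~1.1, Lemma 2.10, Prop.~3.1]{Rel} and \cite[Ths.~1.1 and 5.1]{Dip}.

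\begin{theorem}\label{th:known}
\begin{enumerate}[i)]
\item $\Ar=\{\bu\in\B:D^s\bu^{-1}=0\}$, and $F\le\Erel$ on $\B$.
\item If $\bu_n\in\Ar$ have bounded energy and $\bu_n\rightharpoonup\bu\in\B$ in $H^1$, then $\det D\bu_n\rightharpoonup\det D\bu$ in $L^1$.
\item For axisymmetric data, $\overline{\Ar_s}\subset\B_s$ and $F$ has a minimiser in $\B_s$.
\end{enumerate}
\end{theorem}

Two conjectures are put forward in the introductions of \cite{Dip,Lack}:
\begin{enumerate}[(C1)]
\item $F$ is the relaxation of $E$;
\item the minimum of $F$ in $\B_s$ is attained in $\Ar_s$.
\end{enumerate}
Theorem 1.2 of \cite{Lack} establishes $\Erel=F$ at the Conti--De Lellis map. To our knowledge this is the only singular map whose relaxed energy has been computed.

\emph{First aim:} to pass from that map to a class of dipoles. A dipole in our sense (Definition \ref{def:dipole}) has two poles at distance $\ell$, a bubble bounding a set $V$, and a tangent map $\bom:\Sf^2\to\R^3$ at one pole. Besides the perimeter of $V$ we need its \emph{spherical perimeter} $\Sph(V)\ge\Per(V)$, the least area with which the bubble can be approximated by images of spheres (Definition \ref{def:sph}).

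\begin{theorem}\label{th:dipole}
Every dipole $\bu$ satisfies $F(\bu)=E(\bu)+2\ell\Per(V)$ and
\[
E(\bu)+2\ell\Sph(V)\le\Erel(\bu)<\infty .
\]
If $\bu$ and the data are axisymmetric, then also
\[
\Erel(\bu)\le\Erel^s(\bu)\le E(\bu)+2\ell\Area(\bom).
\]
\end{theorem}

Hence $\Erel=F$ at every axisymmetric dipole with $\Area(\bom)=\Per(V)$. For the Conti--De Lellis map both numbers equal $\pi$, and we recover the formula of \cite{Lack}. As there, the optimal constant comes from a nearly conformal parametrisation of the bubble, an idea from the theory of harmonic maps \cite{BBC}. The construction is different: our recovery sequence is $\bu\circ\bPhi_n$ with $\bPhi_n$ volume preserving, so the term with $H$ does not change at all. Unlike the sequence in \cite{Lack}, it is not bi-Lipschitz.

\emph{Second aim:} to decide (C1) and (C2) among axisymmetric maps, for every $H$. The answer depends on the condition
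\begin{equation}\label{eq:log}
\int_0^1\log(1+H(t))\dd t<\infty ,
\end{equation}
which holds for all logarithmic and power-type singularities of $H$ at $0$.

\begin{theorem}\label{th:axi}
\begin{enumerate}[i)]
\item If \eqref{eq:log} fails, then $\B_s=\Ar_s$ for all axisymmetric data. Consequently $\Erel=F=E$ on $\B_s$, and $E$ has a minimiser in $\Ar_s$.
\item If \eqref{eq:log} holds, there is an axisymmetric dipole $\bu$, with $\Om,\wOm$ concentric balls and $\vec b=\id$, such that
\[
\Erel(\bu)=\Erel^s(\bu)=F(\bu)+32\pi .
\]
Moreover, there are smooth axisymmetric data for which $\bu\in\overline{\Ar_s}$ and $\inf_{\Ar}E\ge F(\bu)+31\pi$. For these data no minimiser of $F$ in $\B_s$ is regular.
\end{enumerate}
\end{theorem}

\emph{Third aim:} to show that without symmetry no growth of $H$ helps.

\begin{theorem}\label{th:general}
There is a map $\bu^*$ with $C^{-1}\le\det D\bu^*\le C$ a.e.\ that has the following properties for every $H$. It is a dipole, with $\Om,\wOm$ concentric balls and $\vec b=\id$, and
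\[
F(\bu^*)+32\pi\le\Erel(\bu^*)<\infty .
\]
Moreover, there are smooth data for which $\bu^*\in\overline{\Ar}$ and $\inf_{\Ar}E\ge F(\bu^*)+31\pi$.
\end{theorem}

In both examples the bubble is a torus. A sequence of planar $H^1$ maps can only lose spheres in the limit, and a sphere covers a torus only if it also covers some disc twice. The functional $F$ does not count this disc. The role of spherical cycles is familiar from maps into manifolds \cite{GMS}. To produce the torus we collapse a surface onto a circle, and \eqref{eq:log} is exactly what allows this with finite energy. For collapsing in planar models with power-type $H$, see \cite{IOPR}. In Theorem \ref{th:general} the circle is replaced by a non-rectifiable curve, and the Jacobian no longer has to degenerate.

The last assertions of Theorems \ref{th:axi} and \ref{th:general} contain a Lavrentiev gap, $\inf_{\Ar}E>\inf_{\overline{\Ar}}E$. Such a gap was recently obtained in \cite{Lav} when $H(t)\le ct^{-\alpha}$ near $0$ and $H(t)\le ct^\beta$ near $\infty$, with $\alpha<\frac13$ and $\beta<\frac32$. We borrow from that paper the idea of forcing a singular map through the boundary data. It is suggested there, in view of the result of Dole\v zalov\'a, Hencl and Mal\'y \cite{DHM} on limits of homeomorphisms, that the gap disappears when $H$ is doubling and $H(t)\ge t^{-2}$. We find that it occurs for every $H$, and in the axisymmetric class exactly under \eqref{eq:log}. There is no conflict with \cite{DHM}, because our recovery sequences are not homeomorphisms.

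Some questions remain. We do not decide whether $E$ has a minimiser in $\Ar$, or in $\Ar_s$ under \eqref{eq:log}. We do not treat the variant of (C1) in which only limits of homeomorphisms are allowed. Also, the domains $\wOm$ in the gap statements are balls with finitely many holes.

Section \ref{se:notation} contains the definitions. Theorem \ref{th:dipole} is proved in Sections \ref{se:upper} and \ref{se:lower}. Section \ref{se:torus} constructs the toroidal dipoles and proves Theorems \ref{th:axi}.ii) and \ref{th:general}. Section \ref{se:regular} proves Theorem \ref{th:axi}.i). An auxiliary quasiconformal map is built in the appendix.

\section{Notation and definitions}\label{se:notation}

We write $B_\delta=B(\vec0,\delta)$, and $a\approx b$ if $a/b$ lies between two positive constants. We use repeatedly that closed $\Ha^2$-null subsets of $\R^3$ are removable for bounded $W^{1,p}$ functions.

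Set $t_k:=\sup\{t\in(0,1]:H(t)\ge2^k\}$ for $k\ge0$. By convexity, $\{t\le1:H(t)\ge2^k\}=(0,t_k]$ for large $k$. Therefore
\begin{equation}\label{eq:tk}
\text{\eqref{eq:log} holds if and only if }\ \textstyle\sum_k t_k<\infty .
\end{equation}

\subsection{Coordinates and axisymmetry}
Cylindrical coordinates are denoted by $(r,\theta,z)$, and $s=r^2$. Then $\mathrm d\bx=\frac12\dd s\dd\theta\dd z$ and
\[
|D\bu|^2=4s|\p_s\bu|^2+s^{-1}|\p_\theta\bu|^2+|\p_z\bu|^2 .
\]
A map is axisymmetric if $\bu=v_1(r,z)\vec e_r+v_2(r,z)\vec e_3$ with $v_1\ge0$. We call $\bv=(v_1,v_2)$ its \emph{profile}. In this case
\[
|D\bu|^2=|D\bv|^2+\frac{v_1^2}{r^2},\qquad \det D\bu=\frac{v_1}{r}\det D\bv .
\]

\subsection{The divergence identities}\label{se:defect}
For $\phi\in C^1_c(\Om)$ and $\bg\in C^1_c(\R^3,\R^3)$ let
\[
\E_{\bu}(\phi,\bg):=\int_\Om\left[\bg(\bu)\cdot\cof D\bu\,D\phi+\phi\,(\dive\bg)(\bu)\det D\bu\right]\dd\bx .
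\]
The divergence identities say that $\E_{\bu}\equiv0$. For $\bu\in\B$, the area formula gives (see \cite[Lemma 5.2]{Dip})
\begin{equation}\label{eq:defect}
\E_{\bu}(\phi,\bg)=-\int\bg\cdot\mathrm dD^s(\phi\circ\bu^{-1}).
\end{equation}
If $\bPhi$ preserves $\Om$, volume and orientation, and is locally bi-Lipschitz off the axis, a change of variables gives
\begin{equation}\label{eq:inner}
\E_{\bu\circ\bPhi}(\phi,\bg)=\E_{\bu}(\phi\circ\bPhi^{-1},\bg).
\end{equation}

\subsection{Dipoles}
We place the poles at $\bxi=-\ell\vec e_3$ and $\bxi'=\vec0$, and assume that the segment $[\bxi,\bxi']$ lies in $\wOm$. Let $d:=\min\{|z|,|z+\ell|\}$.

\begin{definition}\label{def:dipole}
A map $\bu\in\B$, continuous in $\Om\setminus\{\bxi,\bxi'\}$, is a \emph{dipole} if the following hold.
\begin{enumerate}[(D1)]
\item There are a bounded set $V$ of finite perimeter and a choice of sign such that, for all $\phi$ and $\bg$,
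\[
\E_{\bu}(\phi,\bg)=\pm\big(\phi(\bxi)-\phi(\bxi')\big)\int_V\dive\bg\dd\by .
\]
\item As $\delta\to0$, the maps $\bu(\delta\,\cdot)$ converge in $H^1(B_1)$, hence in $H^1_{\rm loc}(\R^3)$, to a $0$-homogeneous map $\bom$.
\item For some $c_1\in(0,1)$, the map $\bu$ is locally Lipschitz in $K:=\{-\ell<z<c_1,\ r<c_1d\}$, and there
\[
|D\bu|\le C/d,\qquad|\p_z\bu|\le C(1+r/d^2).
\]
\end{enumerate}
We denote by $\Area(\bom)$ the area of $\bom|_{\Sf^2}$, counted with multiplicity.
\end{definition}

By mollification, (D1) extends to Lipschitz $\phi$. Taking $\phi=x_i$ near the closure of $\wOm$ in \eqref{eq:defect}, we find $D^s\bu^{-1}=\pm(\bxi-\bxi')\otimes D\chi_V$. This is the formula for $F(\bu)$ in Theorem \ref{th:dipole}.

The Conti--De Lellis map, translated and extended to satisfy a boundary condition, is a dipole with $\ell=1$. Indeed, (D1) is computed in \cite[App.~D]{Lack}, with $V$ a ball of radius $\frac12$. Properties (D2) and (D3) can be read from the formulas in \cite[Sect.~3.1]{Lack}. They give $\bom(\bx)=\max\{z,0\}\,\bx/|\bx|^2$, which covers $\p V$ once.

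\subsection{Spherical perimeter}
For an $H^1$ map $\vec f$ from an oriented surface into $\R^3$ we set, in local coordinates,
\[
\Area(\vec f):=\int|\p_1\vec f\wedge\p_2\vec f|,\qquad \Fl(\vec f,\bg):=\int\bg(\vec f)\cdot(\p_1\vec f\wedge\p_2\vec f).
\]

\begin{definition}\label{def:sph}
A \emph{spherical cycle} is a smooth map from a finite disjoint union of copies of $\Sf^2$ into $\R^3$. We define $\Sph(V)$ as the infimum of $\liminf_k\Area(\vec\Sigma_k)$ over all sequences of spherical cycles such that
\[
\Fl(\vec\Sigma_k,\bg)\to\int_V\dive\bg\dd\by\qquad\text{for all }\bg\in C^1_c(\R^3,\R^3).
\]
\end{definition}

\section{An upper bound for the relaxed energy}\label{se:upper}

In this section $\bu$ is a dipole. We parametrise the directions at $\bxi'$ by $\vec X(\lambda,\theta)=\sqrt\lambda\,\vec e_r+(1-\lambda)\vec e_3$ with $\lambda>0$, and set
\[
\tau:=\tfrac12\log(\lambda^2+2\lambda),\qquad\kappa_0:=\frac{\mathrm d\tau}{\mathrm d\lambda},\qquad
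\D(\bom):=\int_\R\int_0^{2\pi}\big(|\p_\tau(\bom\circ\vec X)|^2+|\p_\theta(\bom\circ\vec X)|^2\big)\dd\theta\dd\tau .
\]
Since $\frac12\le\lambda\kappa_0\le1$, the number $\D(\bom)$ is comparable to the Dirichlet integral of $\by\mapsto\bom(\by,1-|\by|^2)$ on $\R^2$. By stereographic projection it is comparable to that of $\bom$ on $\Sf^2$, and so it is finite.

\begin{proposition}\label{pr:upper}
We have $\Erel(\bu)\le E(\bu)+\ell\,\D(\bom)$. In the axisymmetric case the same bound holds for $\Erel^s$.
\end{proposition}

\subsection{Definition of the recovery sequence}
The inverse of $\bu$ jumps between $\bxi$ and $\bxi'$. We remove the jump by composing the inverse with a volume-preserving map $\bPhi^{-1}$ that contracts $[\bxi,\bxi']$ to $\bxi$. The map $\bPhi$ sends each horizontal plane between the poles to a surface that rises along the axis and closes in a small cap above $\bxi'$.

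Fix $\eta\in(0,1)$. Constants $c,C$ may depend on $\bu$ and $\eta$, while $C_0$ depends only on $\bu$. Let
\[
p(t):=\eta(e^{t/\eta}-1),\qquad P(t):=\int_0^tp=\eta\,(p(t)-t).
\]
On $(0,\ell]$ we have
\begin{equation}\label{eq:p}
t\le p\le Ct,\qquad p'\le C,\qquad \tfrac12t^2\le P\le\min\{\eta,t\}\,p,\qquad p\le\min\{\eta,t\}\,p'.
\end{equation}
For small $\e>0$ define the following functions of $Z$:
\[
\sigma:=Z+\ell,\qquad\psi:=\e\sigma^4,\qquad T:=\psi-Z .
\]
Let $Z_\e\approx\e$ be the first positive zero of $T$, and $I:=(-\ell,Z_\e)$. On $I$ we have $0<\psi'\le\frac12$ and $0<T\le\ell$. Set $m:=\psi P(T)$ on $I$ and $m:=0$ elsewhere. Then $m\in C^{1,1}(\R)$, and on $I$
\[
m'=S_*-s_*,\qquad\text{where}\quad s_*:=\psi p(T),\quad S_*:=\psi'\big(P(T)+\psi p(T)\big).
\]
From \eqref{eq:p},
\begin{equation}\label{eq:m}
s_*\ge\e\sigma^4T,\qquad 2\e\sigma^3T^2\le S_*\le C\e\sigma^3,\qquad|m'|\le C\e\sigma^3T,\qquad|m''|\le C\e\sigma^2 .
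\end{equation}
Choose $s_0>0$ such that the cylinder $\{s\le2s_0,\ -\ell\le z\le s_0\}$ lies in $\wOm$. Let $\chi$ be a smooth cut-off function, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge2s_0$.

We define $\bPhi:(S,\theta,Z)\mapsto(s,\theta,z)$, where $S$ is again the squared distance to the axis. It is the identity for $Z\notin I$. For $Z\in I$ it is given parametrically by
\begin{align}
S&=\psi'\big(P(t)+\psi p(t)\big),& s&=\psi p(t),\quad z=\psi-t,&&0<t\le T,\label{eq:tube}\\
S&=s+\chi(s)m'(Z),& z&=Z+\chi'(s)m(Z),&&s\ge s_*.\label{eq:ext}
\end{align}
The two definitions agree at $t=T$. We call $\mathcal T:=\{Z\in I,\ 0<S<S_*\}$ the \emph{tube}, and set $\bu_\e:=\bu\circ\bPhi$.

\begin{lemma}\label{le:Phi}
For small $\e$, the map $\bPhi$ is a locally bi-Lipschitz homeomorphism of $\{r>0\}$ with $\det D\bPhi=1$. It is the identity outside $\wOm$ and tends pointwise to the identity as $\e\to0$. Moreover:
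\begin{enumerate}[a)]
\item $\bPhi^{-1}(\bx)\to\bxi$ as $\bx$ approaches $[\bxi,\bxi']$;
\item $|D\bPhi^{-1}|\le C_\e/r$ near each point of $\{r=0,\ 0<z\le Z_\e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $z$ and $S$ as functions of $(s,Z)$. For $s\le s_0$ and $Z\in I$,
\[
z=\max\{Z,\ \psi-p^{-1}(s/\psi)\}.
\]
Both entries increase with $Z$, and the maximum equals $Z$ near the ends of $I$. For $s\ge s_0$ we have $\p_Zz=1+O(\e)$. Hence $Z\mapsto z$ is an increasing bijection of $\R$ for each $s>0$. Also, $s\mapsto S$ is an increasing bijection of $(0,\infty)$ for each $Z$. So $\bPhi$ is a homeomorphism.

In \eqref{eq:tube}, the maps $(t,Z)\mapsto(s,z)$ and $(t,Z)\mapsto(S,Z)$ both have Jacobian $\psi'(p+\psi p')$. In \eqref{eq:ext}, the maps $(s,Z)\mapsto(s,z)$ and $(s,Z)\mapsto(S,Z)$ both have Jacobian $1+\chi'm'$. Thus $\bPhi$ is locally bi-Lipschitz and $\det D\bPhi=1$. The pointwise convergence follows from \eqref{eq:m}.

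For a), fix $Z_1\in I$. As $s\to0$ we have $z(s,Z_1)\to\psi(Z_1)>0$. So points close to $[\bxi,\bxi']$ have $\min\{z,-\ell\}\le Z<Z_1$. Hence $Z\to-\ell$ and $S\le s+S_*\to0$.

Near the points in b), the first Jacobian above is at least $\psi'\psi\ge c_\e>0$. Therefore $(s,z)\mapsto(S,Z)$ is bi-Lipschitz up to $s=0$, and $S\approx s$. Passing to $r=\sqrt s$ gives b).
\end{proof}

In particular,
\begin{equation}\label{eq:H}
\int_\Om H(\det D\bu_\e)\dd\bx=\int_\Om H(\det D\bu)\dd\bx .
\end{equation}

\subsection{The limit of the Dirichlet energies}

\subsubsection{Extra energy outside the tube is negligible}

\begin{lemma}\label{le:ext}
$\int_{\Om\setminus\mathcal T}|D\bu_\e|^2\to\int_\Om|D\bu|^2$ as $\e\to0$.
\end{lemma}

\begin{proof}
We integrate $|D\bu_\e|^2\circ\bPhi^{-1}$ over $\bPhi(\Om\setminus\mathcal T)$. This function tends to $|D\bu|^2$ a.e., and it is at most $C|D\bu|^2$ where $s\ge s_0$ or $z\notin I$. In the remaining region, $z=Z\in I$ and $s_*<s<s_0$, it equals
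\[
4S|\p_s\bu|^2+S^{-1}|\p_\theta\bu|^2+|\p_z\bu-m''\p_s\bu|^2\le CW|D\bu|^2,\qquad W:=\frac Ss+\frac sS+\frac{(m'')^2}s .
\]
Let $s^*:=C_1\e\sigma^3(T+\e)$. By \eqref{eq:m} we can fix $C_1$ so that $2|m'|\le s^*$, and we have $(m'')^2\le Cs^*$. Then $W\le C$ for $s\ge s^*$, while
\begin{equation}\label{eq:W}
W\le Cs^*\Big(\frac1s+\frac1S\Big)\quad\text{in }N:=\{z\in I,\ s_*<s<s^*\}.
\end{equation}
By dominated convergence, it is enough to prove that $\int_NW|D\bu|^2\to0$. We shall use that in $N$
\begin{equation}\label{eq:alt}
|z|<\psi/2\quad\Longrightarrow\quad s\ge\psi T\ge\psi^2/2>z^2 .
\end{equation}

\emph{The set $N\cap K$.} Here $|z|\ge\psi/2$ by \eqref{eq:alt}, and it follows that $d\ge c\,\sigma(T+\e)$. By \eqref{eq:m} and \eqref{eq:W},
\[
\int_{s_*}^{s^*}W\dd s\le Cs^*\Big(\log\frac{s^*}{s_*}+\log\frac{2s^*}{S_*}\Big)\le Cs^*\big(1+|\log\sigma|+|\log T|\big)
\]
whenever $s_*<s^*$. Since $|T'|\ge\frac12$, property (D3) gives
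\[
\int_{N\cap K}W|D\bu|^2\le C\int_I\frac{\e\sigma}{T+\e}\big(1+|\log\sigma|+|\log T|\big)\dd Z\le C\e|\log\e|^2 .
\]

\emph{The set $N\setminus K$.} Here $c_1^2d^2\le s<s^*$. For small $\e$ this forces $|z|\le C\e$ and $s^*\le C\e^2$, so $N\setminus K\subset B_{C\e}$. Together with \eqref{eq:alt} it also gives $s\ge c\e^2$. Next, $S=S_*+s-s_*$ and $S_*\ge\psi's_*$, whence
\[
S\ge\max\{s-s_*,\psi's\}\ge\max\{s-s_*,c\e^3\}.
\]
By \eqref{eq:W}, $W\le C/\e$ in $N\setminus K$. Moreover $W\le C\e^{-1/2}$ except in the subset where $s-s_*<\e^{5/2}$, which has volume $o(\e^3)$. By (D2), the integral of $|D\bu|^2$ is $O(\e)$ over $B_{C\e}$ and $o(\e)$ over that subset. So the integral over $N\setminus K$ tends to zero.
\end{proof}

\subsubsection{Extra energy in the tube}

\begin{lemma}\label{le:tube}
$\limsup_{\e\to0}\int_{\mathcal T}|D\bu_\e|^2\le\ell\,\D(\bom)+C_0\eta$.
\end{lemma}

\begin{proof}
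Let $\vec U(t,\theta,\psi)$ be the value of $\bu$ at $(s,\theta,z)=(\psi p(t),\theta,\psi-t)$. Let $R:=\sqrt S$ and
\[
\kappa:=\p_t\log R=\frac{p+\psi p'}{2(P+\psi p)} .
\]
By \eqref{eq:p}, $\kappa^{-1}\le2\min\{\eta,t\}$ and $\kappa\le C/t$. The horizontal derivatives of $\bu_\e$ contribute $\int_I\I(Z)\dd Z$, where
\begin{equation}\label{eq:I}
\I(Z):=\int_0^T\int_0^{2\pi}\big(\kappa^{-1}|\p_t\vec U|^2+\kappa|\p_\theta\vec U|^2\big)\dd\theta\dd t .
\end{equation}

\emph{Step 1: the vertical derivative.} The chain rule gives
\[
\p_Z\bu_\e=\psi'\p_\psi\vec U-\tfrac12(\p_Z\log S)\,R\,\p_R\bu_\e ,
\]
where $\p_Z\log S$ is taken at fixed $t$. We have
\[
0\le\p_Z\log S\le\frac{\psi''}{\psi'}+\frac{\psi'}{\psi}=\frac7\sigma,\qquad R^2\le C\e\sigma^3,\qquad|\p_\psi\vec U|^2\le\Big(1+\frac p{4\psi}\Big)|D\bu|^2\circ\bPhi .
\]
Since $(\psi')^2/\psi\le C\e$, we get $|\p_Z\bu_\e|^2\le C\e\,(|D\bu|^2\circ\bPhi+|\p_R\bu_\e|^2)$. It therefore suffices to estimate $\int_I\I$. We fix a large number $L$ and split \eqref{eq:I} at $t=L\psi$.

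\emph{Step 2: the range $L\psi\le t\le T$.} Here $d\ge\min\{t/2,\sigma\}$ and $r^2\le C\psi t\le C\min\{t^2/L,\e\sigma^4\}$. So the point lies in $K$ if $L$ is large and $\e$ is small. As $|\p_tr|\le Cr/t$, property (D3) gives
\[
|\p_t\vec U|\le C_0+C\Big(\frac r{d^2}+\frac r{td}\Big),\qquad|\p_\theta\vec U|\le C\frac rd .
\]
The integrand in \eqref{eq:I} is then at most
\[
C_0\eta+C\psi\Big(\frac{t^2}{d^4}+\frac1{d^2}\Big)\le C_0\eta+C\frac{\psi}{t^2}+C\e .
\]
This range contributes at most $C_0\eta+C/L+C\e$ to $\I(Z)$.

\emph{Step 3: the range $t\le L\psi$.} Let $\I_L(\psi)$ be the integral \eqref{eq:I} taken over $0<t<L\psi$. It depends on $Z$ and $\e$ only through $\psi$. Let $\I_L^0\le\D(\bom)$ be the part of $\D(\bom)$ coming from $\lambda<L$. We claim that
\begin{equation}\label{eq:avg}
\int_1^2|\I_L(\delta q)-\I^0_L|\dd q\to0\qquad\text{as }\delta\to0 .
\end{equation}
Put $\psi=\delta q$, $t=\psi\lambda$ and $\by=\sqrt\lambda(\cos\theta,\sin\theta)$. Then $\vec U=\bu(\delta\vec X_\delta(q,\by))$ for maps $\vec X_\delta$ that converge in $C^1$ on $[1,2]\times\{|\by|^2\le L\}$ to
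\[
\vec X_0(q,\by)=q\,(\by,1-|\by|^2).
\]
The map $\vec X_0$ is a diffeomorphism onto its image. By (D2), $\vec U\to\bom\circ\vec X_0$ in $H^1$ of this cylinder, and the limit does not depend on $q$. In the variable $\lambda$ the weight $\kappa$ becomes $\psi\kappa$, and $\psi\kappa/\kappa_0\to1$ uniformly. The limiting quadratic form is comparable to the Dirichlet form in $\by$, so \eqref{eq:avg} follows.

Now split $I$ into intervals on which $\psi$ doubles. On each of them $\psi'$ varies by a factor at most $2$, and $\psi\le Z_\e\to0$. Thus \eqref{eq:avg} gives $\int_I\I_L(\psi)\dd Z\to\ell\,\I_L^0$. We conclude by letting $L\to\infty$.
\end{proof}

\subsection{Regularity of the recovery sequence}

\begin{proof}[Proof of Proposition \ref{pr:upper}]
By Lemmas \ref{le:Phi}--\ref{le:tube} and \eqref{eq:H}, and since the axis is removable, $\bu_\e\in\A$, $\bu_\e\rightharpoonup\bu$ in $H^1$, and
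\[
\limsup_{\e\to0}E(\bu_\e)\le E(\bu)+\ell\,\D(\bom)+C_0\eta .
\]
If $\bu$ is axisymmetric, so is $\bu_\e$. As $\eta$ is arbitrary, it only remains to check the divergence identities.

Let $\phi\in C_c^1(\Om)$ be constant near $\bxi$. By Lemma \ref{le:Phi}, $\tilde\phi:=\phi\circ\bPhi^{-1}$ is constant near $[\bxi,\bxi']$. It is locally Lipschitz except near $\{r=0,\ 0<z\le Z_\e\}$. There $\tilde\phi\in W^{1,1}$, and $\bu$ is Lipschitz by (D3). So $\E_{\bu}(\tilde\phi,\bg)$ is the limit of $\E_{\bu}(\tilde\phi_j,\bg)$ for mollifications $\tilde\phi_j$ of $\tilde\phi$. These numbers vanish by (D1), because $\tilde\phi_j(\bxi)=\tilde\phi_j(\bxi')$ for large $j$. By \eqref{eq:inner}, $\E_{\bu_\e}(\phi,\bg)=0$.

Every $\phi\in C^1_c(\Om)$ is a uniform limit of functions that are constant near $\bxi$, with gradients converging boundedly a.e. Hence $\bu_\e\in\Ar$.
\end{proof}

\subsection{Optimal parametrisation of the bubble}

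\begin{proposition}\label{pr:conformal}
In the axisymmetric case, $\Erel^s(\bu)\le E(\bu)+2\ell\Area(\bom)$.
\end{proposition}

\begin{proof}
Write $\bom\circ\vec X=\gamma_1(\tau)\vec e_r+\gamma_2(\tau)\vec e_3$. Let $\beta$ be a smooth diffeomorphism of $\R$ equal to the identity outside a compact set, and let $\bom_\beta$ correspond to $\vec\gamma\circ\beta^{-1}$. Then
\[
\D(\bom_\beta)=2\pi\int_\R\Big(\frac{|\vec\gamma'|^2}{\beta'}+\beta'\gamma_1^2\Big)\dd\tau,\qquad\Area(\bom)=2\pi\int_\R\gamma_1|\vec\gamma'|\dd\tau .
\]
We claim that $\inf_\beta\D(\bom_\beta)=2\Area(\bom)$. Let $k$ be $|\vec\gamma'|/\gamma_1$ truncated to $[1/M,M]$ on $[-M,M]$, with $0/0:=1$, and let $k=1$ elsewhere. Then $|\vec\gamma'|^2/k+k\gamma_1^2$ is at most $|\vec\gamma'|^2+\gamma_1^2$ and tends to $2\gamma_1|\vec\gamma'|$ as $M\to\infty$. Mollify $k$, and modify it on a distant interval, with values in $[\frac12,2]$, so that $\int(k-1)=0$. Both operations change the integral as little as we wish, and we take $\beta'=k$.

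Next we realise $\beta$ by an inner variation. Use the coordinates $\varrho=|\bx|^3$ and $\mu=z/|\bx|$, in which the volume element is $\frac13\dd\varrho\dd\mu\dd\theta$. Since $\tau$ is a smooth monotone function of $\mu$, we may view $\beta$ as a compactly supported diffeomorphism of $(-1,1)$. It is the time-one map of a compactly supported time-dependent field $Y(\mu)$. Let $\zeta(\varrho)$ be a cut-off function equal to $1$ near $0$ and to $0$ for $\varrho\ge1$. The system
\[
\dot\mu=(\varrho\zeta)'\,Y,\qquad\dot\varrho=-\varrho\zeta\,\p_\mu Y,\qquad\dot\theta=0
\]
is given by a divergence-free Lipschitz field in $\R^3$. Its time-one map $\vec\Psi$ is bi-Lipschitz and preserves volume. It is the identity outside $B_1$ and in a double cone around the axis. Near $\vec0$ it is $1$-homogeneous and acts on directions by $\beta$.

For small $\delta$, the map $\bu^\delta(\bx):=\bu(\delta\vec\Psi^{-1}(\bx/\delta))$ is therefore an axisymmetric dipole with tangent map $\bom_\beta$; property (D1) follows from \eqref{eq:inner}. As $\delta\to0$ we have $\bu^\delta\to\bu$ in $H^1$ and $E(\bu^\delta)\to E(\bu)$. Proposition \ref{pr:upper} and a diagonal argument give $\Erel^s(\bu)\le E(\bu)+\ell\,\D(\bom_\beta)$.
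\end{proof}

\section{A lower bound for the relaxed energy}\label{se:lower}

\subsection{Concentration on horizontal planes}

\begin{lemma}\label{le:planar}
Let $O\subset\R^2$ be open and bounded, and let $\vec f\in H^1(O,\R^3)$ be continuous. Let $\bh_n\rightharpoonup\vec0$ in $H^1$, with supports in a fixed compact subset of $O$. If
\[
\Fl(\vec f+\bh_n,\bg)-\Fl(\vec f,\bg)\to\pm\int_V\dive\bg\dd\by\qquad\text{for all }\bg\in C^1_c(\R^3,\R^3),
\]
then $\liminf_n\int|D\bh_n|^2\ge2\Sph(V)$.
\end{lemma}

\begin{proof}
By reversing the orientation we may take the plus sign. Pass to a subsequence that realises the lower limit, with $\bh_n\to\vec0$ a.e.\ and $|D\bh_n|^2\dd\bx\overset{*}{\rightharpoonup}\nu$. We have $\bg(\vec f+\bh_n)\to\bg(\vec f)$ boundedly a.e. On expanding the flux, the terms linear in $D\bh_n$ tend to zero, and so
\begin{equation}\label{eq:quad}
\int\bg(\vec f+\bh_n)\cdot(\p_1\bh_n\wedge\p_2\bh_n)\to\int_V\dive\bg .
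\end{equation}

Given $\delta>0$, cover the supports by finitely many squares $O_j\Subset O$ of a grid whose lines are $\nu$-null. Take the grid so fine that $|\vec f-\by_j|\le\delta$ on $O_j$ for some $\by_j\in\R^3$. Choose $\zeta\in C_c^\infty(\bigcup_jO_j)$ with $0\le\zeta\le1$ and $\zeta=1$ on an open set whose complement has $\nu$-measure less than $\delta$.

The map $\by_j+\zeta\bh_n$ is constant near $\p O_j$, so it defines a map of $\Sf^2$. Let $\vec\Sigma_n$ be the union of these maps. As $\bh_n\to\vec0$ in $L^2$,
\[
2\Area(\vec\Sigma_n)\le\int|D(\zeta\bh_n)|^2\le\int|D\bh_n|^2+o(1).
\]
By \eqref{eq:quad} and the choice of the squares and of $\zeta$,
\[
\limsup_n\Big|\Fl(\vec\Sigma_n,\bg)-\int_V\dive\bg\Big|\le C\delta\|\bg\|_{C^1},
\]
with $C$ independent of $\delta$. Area and flux are continuous under strong $H^1$ convergence, so we may take $\vec\Sigma_n$ smooth. We finish by letting $\delta\to0$ along a diagonal sequence. Since the areas are bounded, it is enough to consider countably many $\bg$.
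\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dipole}]
In view of Propositions \ref{pr:upper} and \ref{pr:conformal}, only the lower bound is left. Let $\bu_n\in\Ar$ converge weakly to $\bu$, with $E(\bu_n)$ convergent, and set $\bh_n:=\bu_n-\bu$. We may assume $\sum_n\|\bh_n\|_{L^2}^2<\infty$. By Theorem \ref{th:known}.ii) and the convexity of $H$,
\begin{equation}\label{eq:split}
\lim_nE(\bu_n)\ge E(\bu)+\liminf_n\int_\Om|D\bh_n|^2\dd\bx .
\end{equation}

Test $\E_{\bu_n}-\E_{\bu}$ with a function $\phi$ that depends only on $z$ near the closure of $\wOm$, vanishes for $z\le-\ell$, and is constant there for $z\ge0$. We have $\E_{\bu_n}=0$ and $\cof D\bu\,\vec e_3=\p_1\bu\wedge\p_2\bu$. Since $\p_z\phi$ is arbitrary on $(-\ell,0)$, property (D1) gives, for a.e.\ $z\in(-\ell,0)$,
\begin{multline*}
\Fl(\bu_n(\cdot,z),\bg)-\Fl(\bu(\cdot,z),\bg)\\
=\pm\int_V\dive\bg-\int_{\Om\cap\{x_3>z\}}\big[(\dive\bg)(\bu_n)\det D\bu_n-(\dive\bg)(\bu)\det D\bu\big].
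\end{multline*}
By separability, the exceptional set of $z$ can be chosen independent of $\bg$ and $n$. The last integral tends to zero by Theorem \ref{th:known}.ii).

For a.e.\ $z\in(-\ell,0)$, the slice $\bu(\cdot,z)$ is a continuous $H^1$ map and $\bh_n(\cdot,z)\to\vec0$ in $L^2$. Lemma \ref{le:planar}, applied to any subsequence bounded in $H^1$, yields
\[
\liminf_n\int|D\bh_n(\cdot,z)|^2\ge2\Sph(V).
\]
Fatou's lemma and \eqref{eq:split} complete the proof.
\end{proof}

\subsection{The spherical perimeter of a torus}

\begin{lemma}\label{le:torus}
Let $V$ be a bounded set of finite perimeter that is disjoint from $\{r<1\}$ and contains $\{1<r<\frac72,\ 0<z<3\}$. Then $\Sph(V)\ge\Per(V)+2\pi$.
\end{lemma}

\begin{proof}
Let $\vec\Sigma_k$ be as in Definition \ref{def:sph}, with bounded areas. For small $\delta>0$ consider the closed sets
\[
M_1:=\{r\le1-\delta\},\qquad M_2:=\{1+\delta\le r\le\tfrac72-\delta,\ \delta\le z\le3-\delta\}.
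\]
The meridian section of $M_2$ has area larger than $2\pi$. Testing with fields $\bg$ supported off $M_1\cup M_2$ shows that the area of $\vec\Sigma_k$ outside $M_1\cup M_2$ is at least $\Per(V)-o(1)$. So it suffices to prove that, for large $k$, its area in $M_1\cup M_2$ is at least $2\pi(1-\delta)^2$.

Suppose first that $\vec\Sigma_k$ meets every vertical line in $M_1$. Its horizontal projection has degree zero, so by Sard's theorem almost every such line is met at least twice. The area in $M_1$ is then at least $2\pi(1-\delta)^2$.

Suppose now that $\vec\Sigma_k$ misses a vertical line $l\subset M_1$. Let $w_k$ be the winding number of $\vec\Sigma_k$, so that $\Fl(\vec\Sigma_k,\bg)=\int w_k\dive\bg$. The functions $w_k$ have compact support and $\|Dw_k\|\le\Area(\vec\Sigma_k)$. By the Sobolev inequality and compactness in $BV$, $w_k\to\chi_V$ in $L^1_{\rm loc}$.

Let $c\subset M_2$ be a horizontal circle, centred on the axis, that $\vec\Sigma_k$ does not meet. Every half-plane bounded by $l$ meets $c$ once. Hence $\R^3\setminus(l\cup c)$ is homotopy equivalent to $\Sf^1\times\Sf^1$, whose second homotopy group is trivial. Each sphere of $\vec\Sigma_k$ is thus null-homotopic in $\R^3\setminus c$, and $w_k=0$ on $c$.

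It follows that these circles fill a volume at most $\int_{M_2}|w_k-1|=o(1)$. Therefore the $1$-Lipschitz map $\by\mapsto(r,z)$ sends the part of $\vec\Sigma_k$ in $M_2$ onto the whole section of $M_2$, up to a set of area $o(1)$. For large $k$ the area in $M_2$ exceeds $2\pi$.
\end{proof}

\section{Toroidal dipoles}\label{se:torus}

In this section $\Om=B_{21}$, $\wOm=B_{20}$ and $\vec b=\id$, except in Section \ref{se:data}. We work in the half-plane of $(r,z)$, with the norm $\|(r,z)\|=\max\{|r|,|z|\}$. The poles are $\bxi=(0,-8)$ and $\bxi'=(0,0)$, so $\ell=8$. We set
\[
Q:=(4,0),\qquad V:=\{1<r<4,\ 0<z<3\}\subset\R^3,
\]
and denote by $\Gamma$ the circle generated by $Q$.

\subsection{Definition of the axisymmetric map}
The profile is the identity outside $\mathcal R:=(0,12)\times(-12,12)$. Inside $\mathcal R$ it is a composition of three maps: the first opens two cavities, the second rearranges three polygons, and the third closes a hole.

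\emph{Opening the cavities.} For $\vec\zeta\in\{\bxi,\bxi'\}$ and $0<\|\bx-\vec\zeta\|\le2$ let
\[
\vec c(\bx):=\vec\zeta+\Big(1+\tfrac18\|\bx-\vec\zeta\|^3\Big)\frac{\bx-\vec\zeta}{\|\bx-\vec\zeta\|},
\]
and let $\vec c(\bx):=\bx$ elsewhere. The associated map of $\R^3$ has Jacobian in $[\frac38,\frac32]$. Its gradient is at most $C/\rho$, where $\rho:=\min\{1,|\bx-\bxi|,|\bx-\bxi'|\}$.

Let $\Sigma$ be the union of the four segments
\[
[\bxi',(4,-4)],\qquad[\bxi,(4,-4)],\qquad[\bxi,(4,-8)],\qquad[(4,-8),(4,-4)].
\]
It cuts $\mathcal R$ into three regions, which $\vec c$ maps onto the polygons $G_1,G_2,G_3$ below.

\emph{Rearranging the polygons.} The table lists the boundaries of $G_i$ and of three other polygons $G_i'$. Each boundary is run counterclockwise and divided into labelled arcs.
\begin{center}\small
\begin{tabular}{c|l|l|l}
$i$&arc&$G_i$&$G_i'$\\\hline
1&axis&$(0,-1),(0,-7)$&$(0,0),(0,-4)$\\
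&$\bxi$-wall&$(0,-7),(1,-7)$&$(0,-4),(3,-1)$\\
&crease&$(1,-7),(4,-4),(1,-1)$&$(3,-1),(3,0)$\\
&$\bxi'$-wall&$(1,-1),(0,-1)$&$(3,0),(0,0)$\\\hline
2&$\bxi$-wall&$(1,-7),(1,-8)$&$(4,1),(4,3),(1,3),(1,0),(3,0)$\\
&crease&$(1,-8),(4,-8),(4,-4),(1,-7)$&$(3,0),(3,1),(4,1)$\\\hline
3&axis&$(0,12),(0,1)$&$(0,12),(0,0)$\\
&$\bxi'$-wall&$(0,1),(1,1),(1,-1)$&$(0,0),(1,0),(1,3),(4,3),(4,1)$\\
&crease&$(1,-1),(4,-4),(4,-8),(1,-8)$&$(4,1),(5,1),(5,-1),(3,-1)$\\
&$\bxi$-wall&$(1,-8),(1,-9),(0,-9)$&$(3,-1),(0,-4)$\\
&axis&$(0,-9),(0,-12)$&$(0,-4),(0,-12)$\\
&outer&other three sides of $\mathcal R$&other three sides of $\mathcal R$
\end{tabular}
\end{center}
The polygons $G_i'$ tile $\mathcal R\setminus\{\|\by-Q\|\le1\}$, and their creases form the boundary of the removed square. By the polygonal Schoenflies theorem there are orientation-preserving piecewise affine homeomorphisms $\vec\Lambda_i:\overline{G_i}\to\overline{G_i'}$ that send each arc onto the arc in the same row and fix the outer arc pointwise. They are bi-Lipschitz.

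\emph{Closing the hole.} Let $(J_k)_k$ be a bounded positive sequence with $J_{k+1}\ge\frac23J_k$. Set $l_k:=4^{-k}/J_k$, so that $l_{k+1}\le\frac38l_k$, and fix $k_0\ge1$ with $l_{k_0}<1$. Let $f:[0,1]\to[0,2]$ be the increasing piecewise affine function with nodes
\[
f(0)=0,\qquad f(l_k)=2^{-k}\quad(k\ge k_0),\qquad f(1)=2 .
\]
Define
\[
\vec\Pi(\by):=Q+f(\|\by-Q\|-1)\frac{\by-Q}{\|\by-Q\|}\quad\text{if }1\le\|\by-Q\|\le2,
\]
and $\vec\Pi(\by):=\by$ if $\|\by-Q\|>2$. Where $\|\by-Q\|\le2$, the interfaces between the $G_i'$ are radial. Hence $\vec\Pi(G_1')$ is the triangle with vertices $(0,-4),Q,(0,0)$, and $\vec\Pi(G_2')$ is the square $(1,4)\times(0,3)$ that generates $V$.

Finally, let $\bu$ be the axisymmetric map with profile
\[
\bv:=\vec\Pi\circ\vec\Lambda_i\circ\vec c\quad\text{in }\vec c^{-1}(G_i),\qquad\bv:=Q\quad\text{on }\Sigma\setminus\{\bxi,\bxi'\}.
\]
It is continuous away from the poles, because all creases are sent to $Q$. Note that the three regions meet at $(4,-4)$ in one cyclic order, while their images meet at $Q$ in the opposite order.

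\subsection{Energy estimates}
Let $A_k\subset\Om$ be the set generated by $\{2^{-k-1}<\|\bv-Q\|\le2^{-k}\}$.

\begin{lemma}\label{le:Ak}
There is $c_0>0$, independent of the sequence $(J_k)$, such that for $k\ge k_0$ and $\delta>0$
\[
c_0J_k\le\det D\bu\le J_k/c_0\ \text{ in }A_k,\qquad|A_k|\le Cl_k,\qquad\int_{A_k\cap B_\delta}|D\bu|^2\le C\delta J_k .
\]
For each $n\ge k_0$ we have $\det D\bu\approx1$ and $|D\bu|\le C/\rho$ outside $\bigcup_{k\ge n}A_k$, with constants depending on $n$.
\end{lemma}

\begin{proof}
The first component of $\vec\Lambda_i$ is comparable to $r$, since both are piecewise affine with the same zero set. The map $\vec\Pi$ changes $r$ only within $[2,6]$. So, with constants independent of $f$,
\[
\det D\bu\approx\det D\vec\Pi,\qquad|D\bu|\le C(1+|D\vec\Pi|)/\rho .
\]
Put $h:=\|\vec\Lambda_i\circ\vec c-Q\|-1$. In $A_k$ we have $l_{k+1}<h\le l_k$, $f(h)\approx2^{-k}$ and $f'(h)\approx2^kJ_k$. Hence $\det D\vec\Pi\approx ff'\approx J_k$ and $|D\bu|\le C2^kJ_k/\rho$ there.

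The function $h$ is comparable to the distance from $\vec c(\bx)$ to the crease. Away from the poles it thus controls the distance from $\bx$ to $\Sigma$. Near a pole it controls the angle between $\bx$ and $\Sigma$, as seen from that pole. In spherical coordinates we obtain $|A_k|\le Cl_k$ and $\int_{A_k\cap B_\delta}\rho^{-2}\le C\delta l_k$. As $4^kJ_k^2l_k=J_k$, the estimates follow. Outside $\bigcup_{k\ge n}A_k$ the map $\vec\Pi$ has bounded gradient and Jacobian $\approx1$.
\end{proof}

We now make two choices of $(J_k)$.

\emph{The axisymmetric example.} Assume \eqref{eq:log} and take
\[
J_k:=c_0^{-1}\sum_{i\le k}(2/3)^{k-i}t_i .
\]
By \eqref{eq:tk}, $\sum_kJ_k<\infty$, so $\int|D\bu|^2<\infty$. In $A_k$ we have $t_k\le\det D\bu\le C$, hence $H(\det D\bu)\le2^k+C$ by convexity. Since $|A_k|\le C(3/8)^k$, we get $E(\bu)<\infty$.

\emph{The example without symmetry.} Let $\alpha$ and $\vec\Theta$ be as in Lemma \ref{le:Theta}. Take $J_k:=\alpha^{-3\sqrt k}$ and $\bu^*:=\vec\Theta\circ\bu$. On $\bu(A_k)$ the singular values of $D\vec\Theta$ are comparable to $\alpha^{\sqrt k}$. Therefore
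\begin{equation}\label{eq:star}
\det D\bu^*\approx1\ \text{ in }\Om,\qquad\int_{A_k\cap B_\delta}|D\bu^*|^2\le C\delta\,\alpha^{-\sqrt k}.
\end{equation}
As $\sum_k\alpha^{-\sqrt k}<\infty$, we have $E(\bu^*)<\infty$ for every $H$. The set $V^*:=\vec\Theta(V)$ has finite perimeter, because $\Ha^2(\p V^*)\le C\sum_k2^{-k}\alpha^{2\sqrt k}<\infty$.

\subsection{The relaxed energy of the two maps}

\begin{proposition}\label{pr:examples}
Under \eqref{eq:log}, the map $\bu$ of the first example is a dipole with set $V$, and
\[
\Area(\bom)=\Per(V)+2\pi .
\]
For every $H$, the map $\bu^*$ is a dipole with set $V^*$.
\end{proposition}

\begin{proof}
We argue for $\bu$ and indicate the changes for $\bu^*$. The map is continuous off the poles. It is locally Lipschitz off the surface generated by $\Sigma$ and has finite energy, so it lies in $H^1$. It maps the complement of that surface injectively, and in a locally bi-Lipschitz way, onto a subset of $\Om$ of full measure. The approximate gradient of the inverse is integrable, its integral being $\int|\cof D\bu|$.

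\emph{Property (D1).} The inverse has trace $\bxi$ on the images of the $\bxi$-walls, and trace $\bxi'$ on the images of the $\bxi'$-walls. By the table, the traces are as follows:
\begin{itemize}
\item $\bxi$ on both sides of the segment from $(0,-4)$ to $Q$;
\item $\bxi'$ on both sides of the segment from $(0,0)$ to $(1,0)$;
\item $\bxi$ on the inner side of $\p V$ and $\bxi'$ on the outer side.
\end{itemize}
So for every smooth $\phi$ the function $\phi\circ\bu^{-1}-(\phi(\bxi)-\phi(\bxi'))\chi_V$ is continuous and piecewise $W^{1,1}$ off $\Gamma$. Since $\Gamma$ is removable, the function is in $W^{1,1}(\Om)$. Hence $\bu\in\B$, and (D1) follows from \eqref{eq:defect}. For $\bu^*$ we replace $V$ by $V^*$ and $\Gamma$ by the $\Ha^2$-null set $\vec\Theta(\Gamma)$.

\emph{Property (D2).} We have $\vec c(\delta\bx)=(1+\frac18\delta^3\|\bx\|^3)\,\bx/\|\bx\|$. So $\bu(\delta\,\cdot)$ converges pointwise to the map $\bom$ with profile $\vec\Pi\circ\vec\Lambda_i(\bx/\|\bx\|)$. For all but countably many directions, $\vec\Pi\circ\vec\Lambda_i$ is smooth up to the wall near $\bx/\|\bx\|$. Hence the gradients converge a.e. Their squares are equi-integrable in $B_1$ by Lemma \ref{le:Ak} and the summability of $J_k$. For $\bu^*$ we use \eqref{eq:star} instead.

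The profile of $\bom$ runs once along the image of the $\bxi'$-wall of $G_3'$ and once along that of $G_1'$. Its path is
\[
(0,0)\to(1,0)\to(1,3)\to(4,3)\to Q\to(0,0).
\]
Thus $\bom$ covers $\p V$ once and the unit disc $\{r<1,\ z=0\}$ twice.

\emph{Property (D3).} If $c_1$ is small, $\vec c(K)$ is close to the axis, and $\vec\Pi$ and $\vec\Theta$ play no role in $K$. There $\bv=\vec\Lambda_i\circ\vec c$. Near $\bxi'$ we have $\vec c=(1+\frac18|z|^3)(r/|z|,\pm1)$, and similarly near $\bxi$. The required bounds follow.
\end{proof}

Both $V$ and $V^*$ satisfy the hypotheses of Lemma \ref{le:torus}, since $\vec\Theta$ is the identity for $r\le\frac72$. As $2\ell=16$, Theorem \ref{th:dipole} yields
\begin{equation}\label{eq:values}
\Erel(\bu)=\Erel^s(\bu)=F(\bu)+32\pi,\qquad F(\bu^*)+32\pi\le\Erel(\bu^*)<\infty .
\end{equation}

\subsection{Boundary data that force the dipole}\label{se:data}
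We use the disc theorem \cite[Ch.~8, Th.~3.1]{Hirsch}: two orientation-preserving smooth embeddings of a closed $n$-ball into a connected oriented $n$-manifold without boundary differ by a compactly supported diffeomorphism. For $n\ge2$ it extends by induction to finite unions of disjoint balls.

\begin{proof}[Proof of Theorems \ref{th:axi}.ii) and \ref{th:general}]
The first assertions are \eqref{eq:values}. We construct the data for $\bu^*$.

Let $O$ be the set of points of $B_{20}$, off the axis, near which $\bu^*$ is a smooth diffeomorphism. It is open and has full measure, and $\bu^*$ maps it injectively into $B_{20}$. By Vitali's theorem there are disjoint closed balls $\Delta_j\subset O$ that cover $O$ up to a null set. Set
\[
\wOm_k:=B_{20}\setminus(\Delta_1\cup\dots\cup\Delta_k).
\]
By the disc theorem there is a smooth diffeomorphism $\vec b_k$, equal to the identity outside $B_{20}$, that agrees with $\bu^*$ on $\Delta_1\cup\dots\cup\Delta_k$.

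For the data $(\Om,\wOm_k,\vec b_k)$, the map $\bu^*$ is still a dipole. By Theorem \ref{th:dipole} it belongs to the corresponding class $\overline{\Ar}$. Suppose that for every $k$ these data admitted a regular map $\bu_k$ with $E(\bu_k)<F(\bu^*)+31\pi$. Each $\bu_k$ is also regular for the data $(\Om,B_{20},\id)$. The sequence is bounded in $H^1$ and tends to $\bu^*$ a.e., hence weakly. This contradicts \eqref{eq:values}, so some $k$ gives the required data.

For $\bu$ we apply the same argument to the profile, with closed discs in the open half-disc $\{r>0,\ r^2+z^2<20^2\}$. Then $\wOm_k$ is a ball with finitely many solid tori removed. The map $\vec b_k$ is axisymmetric, and it is smooth because it is the identity near the axis. Finally, $F=E$ on $\Ar$, so no regular map can minimise $F$ in $\B_s$.
\end{proof}

\section{Regularity of axisymmetric maps beyond the threshold}\label{se:regular}

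Assume that \eqref{eq:log} fails and that the data are axisymmetric. Let $\bu\in\B_s$, and let $\bv$ be its profile in the planar domain $\Om_+\subset\{r>0\}$ that generates $\Om$ minus the axis. Then $\bv\in H^1_{\rm loc}(\Om_+)$ is one-to-one a.e.\ and $\det D\bv>0$ a.e. By \cite[Lemma 3.1]{Dip}, $\bv$ is continuous, and $\E_{\bu}(\phi,\bg)=0$ whenever $\phi$ vanishes near the axis.

\begin{lemma}\label{le:light}
For every $\by_0$ and every closed square $G\subset\Om_+$, the set $G\cap\bv^{-1}(\by_0)$ is totally disconnected.
\end{lemma}

\begin{proof}
Otherwise the projection of this set on one of the coordinate axes contains an interval of length $a>0$. The set $\bv^{-1}(\by_0)$ is null, since $\det D\bv>0$ a.e. So, for all large $k$, the function $|\bv-\by_0|$ takes both the value $0$ and a value larger than $2^{-k}$ on a family of parallel segments of $G$ of measure at least $a/2$. Set
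\[
G_k:=\{\bx\in G:\ 2^{-k-1}<|\bv(\bx)-\by_0|<2^{-k}\},\qquad e_k:=\int_{G_k}|D\bv|^2 .
\]
Then $\sum_ke_k<\infty$ and $\int_{G_k}|D\bv|\ge c2^{-k}$. By the Cauchy--Schwarz inequality, $|G_k|\ge c4^{-k}/e_k$.

The area formula gives $\int_{G_k}\det D\bv\le\pi4^{-k}$, and $\det D\bu\le C\det D\bv$ in $G$. So the mean of $\det D\bu$ on $G_k$ is at most $C_2e_k$ for some constant $C_2$. As $H$ decreases near $0$, Jensen's inequality gives, for large $k$,
\[
C\ge\int_{G_k}H(\det D\bu)\dd r\dd z\ge|G_k|\,H(C_2e_k)\ge c\,4^{-k}H(C_2e_k)/e_k .
\]
Thus $H(C_2e_k)<4^k$, which means $C_2e_k>t_{2k}$, for large $k$. Since $t_k$ is non-increasing, $\sum_kt_k<\infty$. This contradicts \eqref{eq:tk}.
\end{proof}

The next step is the classical passage from light to open maps; compare \cite{TY}.

\begin{lemma}\label{le:homeo}
The map $\bv$ is a homeomorphism of $\Om_+$ onto an open subset of $\{r>0\}$.
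\end{lemma}

\begin{proof}
By Lemma \ref{le:light}, each $\bx\in\Om_+$ has arbitrarily small open neighbourhoods $O\Subset\Om_+$ with $\bv(\bx)\notin\bv(\p O)$. Let $\zeta\ge0$ be a smooth function of integral one, positive at $\bv(\bx)$ and supported in a disc that misses $\bv(\p O)$. Mollifying $\bv$, we see that at every point of this disc
\[
\deg(\bv,O,\cdot)=\int_O\zeta(\bv)\det D\bv>0 .
\]
So $\bv(O)$ contains the disc, and $\bv$ is open. In particular $v_1>0$.

If two points had the same image, we could choose disjoint neighbourhoods $O,O'$ and a common $\zeta$. This would give $\int_{O\cup O'}\zeta(\bv)\det D\bv\ge2$. By the area formula and injectivity a.e., this integral is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:axi}.i)]
By Lemma \ref{le:homeo}, $\bu$ maps $\Om\cap\{r>0\}$ homeomorphically onto a connected open set $U$. Since $\bu\in\B$, we have $|\Om_{\vec b}\setminus U|=0$. Fix $\phi\in C^1_c(\Om)$ and let $\vec\mu:=D^s(\phi\circ\bu^{-1})$, a measure with compact support in $\Om_{\vec b}$.

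If $\dive\bg=0$, then $\E_{\bu}(\phi,\bg)=\int\bg(\bu)\cdot\cof D\bu\,D\phi$. This integral vanishes for smooth maps, and hence for all $H^1$ maps by approximation. By \eqref{eq:defect}, $\vec\mu$ is curl free. So $\vec\mu=D\vartheta$ for some $\vartheta\in BV_{\rm loc}(\R^3)$.

If $\bg$ is supported in $U$, then $\bg(\bu)$ and $(\dive\bg)(\bu)$ vanish a.e.\ outside a compact subset of $\Om\cap\{r>0\}$. We may then replace $\phi$ by a function that vanishes near the axis, and so $\E_{\bu}(\phi,\bg)=0$. Thus $\vartheta$ is constant in $U$, and therefore a.e.\ in $\Om_{\vec b}$.

It follows that $\vec\mu=0$ for every $\phi$, that is, $\bu\in\Ar_s$. We have proved $\B_s=\Ar_s$. The other assertions follow from Theorem \ref{th:known}.
\end{proof}

\appendix

\section{A quasiconformal map that lengthens a circle}

The following is a simple variant of the quasiconformal snowflake constructions; see, e.g., \cite{DT}. We keep the notation of Section \ref{se:torus} and write $\vec w=(r,z)-Q$.

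\begin{lemma}\label{le:Theta}
There are $\alpha>1$ with $\alpha^3\le\frac32$ and an orientation-preserving homeomorphism $\vec\Theta$ of $\R^3$ with these properties. It is the identity where $\|\vec w\|\ge\frac12$ and a smooth diffeomorphism off $\Gamma$. Where $2^{-k-1}<\|\vec w\|\le2^{-k}$, all singular values of $D\vec\Theta$ are comparable to $\alpha^{\sqrt k}$, uniformly in $k$. Moreover, $\Ha^2(\vec\Theta(\Gamma))=0$.
\end{lemma}

\begin{proof}
The coordinates $(\vec w,\theta)$ are smooth and bi-Lipschitz on $\{\|\vec w\|\le1\}$. So we may work in $\R^2\times\R$, with maps that commute with the translation $\theta\mapsto\theta+2\pi$.

For small $a>0$ consider the helix $\vec\gamma(\theta)=(a\cos\theta,a\sin\theta,\theta)$, of speed $\alpha:=\sqrt{1+a^2}$. Let $\vec R(\theta)$ be the rotation of least angle that takes $\vec e_3$ to $\vec\gamma'(\theta)/\alpha$. With a cut-off function $\zeta$ supported in $\{\|\vec w\|<1\}$ and equal to $1$ near $\vec0$, set
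\[
\bh(\vec w,\theta):=(\vec w,\theta)+\zeta(\vec w)\big[\vec\gamma(\theta)+\alpha\vec R(\theta)(\vec w,0)-(\vec w,\theta)\big].
\]
For small $a$ this map is $C^1$-close to the identity, so it is a diffeomorphism. It satisfies
\begin{equation}\label{eq:h}
|D\bh(\vec w,\theta)-\alpha\vec R(\theta)|\le C\|\vec w\| .
\end{equation}

Let $d_j:=2^{-j^2}$, $\bh_j:=d_j\bh(\cdot/d_j)$ and $\vec\Theta_j:=\bh_1\circ\dots\circ\bh_j$. Each $\bh_j$ preserves the tube $\{\|\vec w\|<d_j\}$ and is the identity outside it. At a point of this tube, the chain rule for $D\vec\Theta_j$ evaluates $D\bh_i$, for $i<j$, at a point with $\|\vec w\|<d_{i+1}$. By \eqref{eq:h} and $\sum_id_{i+1}/d_i<\infty$, the singular values of $D\vec\Theta_j$ in the tube are comparable to $\alpha^j$, uniformly in $j$. Outside the tube, $\vec\Theta_j=\vec\Theta_{j-1}$.

Hence the inverses $\vec\Theta_j^{-1}$ are uniformly Lipschitz, and $|\vec\Theta_{j+1}-\vec\Theta_j|\le C\alpha^jd_{j+1}$. The maps $\vec\Theta_j$ therefore converge uniformly to a homeomorphism $\vec\Theta$. Where $2^{-k-1}<\|\vec w\|\le2^{-k}$ we have $\vec\Theta=\vec\Theta_j$ with $j=\lfloor\sqrt k\rfloor$, which gives the bounds on $D\vec\Theta$.

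Finally, these bounds show that $\vec\Theta\in W^{1,q}_{\rm loc}$ for every $q<\infty$. So $\vec\Theta$ is H\"older continuous with an exponent larger than $\frac12$, and $\Ha^2(\vec\Theta(\Gamma))=0$.
\end{proof}

\end{document}
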